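# Confinement of half-vortices across the Berezinskii-Kosterlitz-Thouless transition in a driven-dissipative spinor quantum fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically which defects can unbind near the threshold of a two-dimensional spinor polariton fluid at weak noise. Simulations have attributed its Berezinskii-Kosterlitz-Thouless transition to half-vortices. We show that a difference in damping between the two linear polarisations confines them instead. Every half-vortex lies in an island around which both spin components wind equally, and large islands are exponentially rare. For the stochastic Ginzburg-Landau description we prove this for any nonzero damping difference, throughout the critical region, for every initial state and uniformly in the system size, without detailed balance. For the full photon-exciton equations of the parametric oscillator we prove it under a spectral condition at threshold, wherever the scattered field is weak. An exact counting formula shows why vortex coincidences on a grid can miss the confinement.

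***Introduction—*** A two-dimensional superfluid loses its quasi-order when vortex-antivortex pairs dissociate [1]. In fluids of microcavity polaritons [2] this Berezinskii-Kosterlitz-Thouless (BKT) mechanism operates away from equilibrium, for instance in the optical parametric oscillator (OPO) regime [3]. Polaritons have two circular polarisations, and hence several kinds of defect. A half-vortex (HV) winds in one component only, a full vortex (FV) winds equally in both, and a spin vortex (SV) winds oppositely in the two.

Which of them drives the transition has long been debated. HVs are the cheapest defects of an unpinned equilibrium condensate [4], although their fate under TE-TM splitting was disputed [5]. Mean-field dynamics with gain and loss favours FVs [6]. A term that locks the relative phase attaches a string to each HV [7]. In equilibrium, Monte Carlo [8] and renormalisation-group [9] studies find that HV molecules then control the transition. These arguments rest on a free energy, which the driven fluid lacks.

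Dagvadorj, Comaron and Szymańska [10] addressed the driven problem by simulating the spinor OPO at one set of parameters. From vortex counts they concluded that HVs drive the transition, with FVs taking over only deep in the quasi-ordered phase. The later phase theory of Ref. [11] treats one-dimensional condensates with two independent phases. We know of no proof of confinement or deconfinement in the noisy two-dimensional steady state.

In this Letter we prove that at weak noise HVs are confined throughout the critical region. The dominance of FVs, found in Ref. [10] far above threshold, therefore extends to the transition itself. In this limit our result reverses the conclusion of Ref. [10] about the critical point.

***Modelling the spinor OPO near threshold—*** We start from the truncated Wigner equations of Ref. [10] for photons and excitons ($\hbar=1$):

$$
\begin{aligned}
i\,d\psi_\pm&=\Big[\Big(-\tfrac{\nabla^2}{2m_{\rm ph}}-i\kappa\Big)\psi_\pm+\tfrac{\Omega_R}{2}\phi_\pm+\beta(\partial_x\mp i\partial_y)^2\psi_\mp+f_pe^{i(k_px-\omega_pt)}\Big]dt+i\sqrt\kappa\,dW^\psi_\pm,\\
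i\,d\phi_\pm&=\Big[\big(g|\phi_\pm|_w^2+\alpha|\phi_\mp|^2_{\bar w}-i\kappa\big)\phi_\pm+\tfrac{\Omega_R}{2}\psi_\pm\Big]dt+i\sqrt\kappa\,dW^\phi_\pm .
\end{aligned}\tag{1}
$$

The fields live on a periodic square grid of side $L$ and cell area $dA$. The subscripts $w,\bar w$ denote subtraction of $1/dA$ and $1/(2dA)$.

We measure lengths in grid spacings, times in $1/\kappa$ and fields in $\sqrt{\kappa/g}$. The noise strength is then $\sigma=g/(\kappa\,dA)$. The weak-noise limit $\sigma\to0$ keeps the mean-field problem, including $\alpha/g$ and $\beta$, fixed.

Let $n_p$ be the exciton density per spin in the pump-only state, and $\epsilon$ its relative distance from threshold. In the frame of the pump, let $u$ collect the deviations from this state and their conjugates. Put $M=\sigma^{2/5}$. For $|\epsilon|\le M$, Eq. (1) has exactly the form

$$
du=[\mathcal Lu+N(u)]\,dt+\sqrt\sigma\,dW,\qquad |N(u)|\le C\big(M|u|+|u|^2+|u|^3\big).\tag{2}
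$$

Here $\mathcal L$ is the linearisation at threshold, and $N$ acts site by site. Positive constants $c,C$ depend only on parameters held fixed, and dependence on the filter width $\Lambda$ introduced below is shown by a subscript.

We measure wave vectors $\mathbf q$ from that of the signal. Signal and idler are taken to be distinct interior points of the Brillouin zone. Near $\mathbf q=0$ the matrix $\mathcal L(\mathbf q)$ is then smooth, and the noise modes are independent circular Gaussians. We assume that a single polarisation reaches threshold:

**(H)** $\mathcal L(0)$ has one simple eigenvalue on the imaginary axis, and all others have negative real part. The continuation of this eigenvalue obeys $\mathrm{Re}\,\lambda(\mathbf q)\le-cq^2$ near $0$. The photonic part of its eigenvector, normalised to $\mathbf e=(e_+,e_-)$, has $e_+e_-\ne0$.

The condition on $\lambda$ says that the gain maximum is nondegenerate. Simplicity comes from the spin dependence of the interaction. Linearising the interaction term about $\phi_\pm=\sqrt{n_p}$ gives

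$$
(2g+\alpha)n_p\,\delta\phi_\pm+gn_p\,\delta\phi_\pm^*+\alpha n_p(\delta\phi_\mp+\delta\phi_\mp^*).
$$

The co- and cross-polarised combinations $\delta\phi_+\pm\delta\phi_-$ thus have parametric couplings $(g\pm\alpha)n_p$. TE-TM splitting does not mix them along the pump axis. In the lower-branch approximation their growth rates, in physical units, are

$$
\Gamma_{\parallel,\perp}=-\kappa+\mathrm{Re}\sqrt{(g\pm\alpha)^2n_p^2X_s^2X_i^2-\delta_{\parallel,\perp}^2},
$$

where $X_{s,i}$ are Hopfield coefficients and $2\delta$ is the phase mismatch.

For $\alpha<0$ the cross-polarised mode oscillates first, which is the known polarisation inversion [12]. Neglecting the slow variation of $X_sX_i$, the other mode is then still damped at a rate of at least

$$
\gamma\simeq\frac{2|\alpha|}{g+|\alpha|}\,\kappa .\tag{3}
$$

The parameters of Ref. [10] give $\gamma\simeq0.018$ meV. This estimate motivates (H), and no proof below uses its value.

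***Confinement across the spinor BKT transition—*** Vortices are zeros of the filtered signal. We multiply the photonic Fourier amplitudes by $\chi(\mathbf q/\Lambda)$, where $\chi$ is real, smooth, supported in the unit disc and equal to 1 at the origin. Transforming back gives a field defined at every point of the sample,

$$
\boldsymbol\Psi(\mathbf r)=(\Psi_+,\Psi_-)=S(\mathbf r)\,\mathbf e+B(\mathbf r)\,\mathbf e_\perp .
$$

Fix $0<\theta\le\min(|e_+/e_-|,|e_-/e_+|)$. For linear polarisation one may take $\theta=1$. An *island* is a connected component of the set $\{|B|\ge\theta|S|\}$.

Outside the islands, both ratios $\Psi_\pm/(e_\pm S)$ have positive real part. Hence every vortex of either component lies in an island, and on every loop avoiding the islands

$$
\oint d\arg\Psi_+=\oint d\arg S=\oint d\arg\Psi_- .\tag{4}
$$

Seen from outside, an island carries a whole number of FVs. Its HVs can be paired within it, each with an antivortex of its own component or with a like vortex of the other. *Confinement* means that islands stay small as $L\to\infty$.

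For a continuous threshold, the BKT region lies at $|\epsilon|$ and $|u|^2$ of order $\sigma\ln(1/\sigma)$. This is the standard weak-coupling scaling of a two-dimensional complex field with cubic nonlinearity [13], and we use it only to interpret the results. The healing length there is $\sigma^{-1/2}$ up to logarithms, so a filter of fixed width resolves the vortex cores.

We allow much larger fields than these. A point $\mathbf r$ is *weak* at time $t$ if

$$
|u(\mathbf y,t-s)|\le M\,(1+M|\mathbf y-\mathbf r|)\quad\text{for all sites }\mathbf y\text{ and all }0\le s\le M^{-2}.\tag{5}
$$

**Theorem 1.** *Assume (H). For every sufficiently small $\Lambda$ there is $\sigma_0(\Lambda)>0$ with the following property. Let $\sigma<\sigma_0$, $|\epsilon|\le M$, $L\ge\sigma^{-1/2}$ and $t\ge M^{-2}$. For any initial state of Eq. (2), the probability that a given square of side $1/\Lambda$ meets a connected set of weak island points with diameter at least $\ell$ is at most $Ce^{-c\Lambda\ell}$.*

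The idea is that $B$ and $\nabla S$ do not become critical, while the most recent noise keeps $S$ from being small along a curve. We take $\Lambda$ small first, and then $\sigma$.

*Step 1: $B$ and $\nabla S$ are nearly Gaussian.* Let $\Pi(\mathbf q)$ be the spectral projector of $\lambda(\mathbf q)$. For small $q$,

$$
e^{s\mathcal L(\mathbf q)}=e^{s\lambda(\mathbf q)}\Pi(\mathbf q)+O(e^{-cs}),
$$

and the $\mathbf q$-derivatives of the remainder also decay exponentially. The range of $\Pi(0)$ has no $B$ component, and a gradient supplies a factor $\mathbf q$. The multiplier $m(\mathbf q,s)$ that propagates $u$ for a time $s$ and extracts $(\nabla S,B)$ therefore satisfies

$$
|m|\le C\big(qe^{-csq^2}+e^{-cs}\big),\qquad\int_0^\infty|m|^2ds\le C.\tag{6}
$$

The factor $e^{s[\lambda(0)+\mathbf q\cdot\nabla\lambda(0)]}$ is a pure phase, which translates the real-space kernel $K$ of $m$ at a velocity $\mathbf v_g$. Once it is removed, each $\mathbf q$-derivative costs at most a factor $\sqrt{1+s}$. Integration by parts gives, for every $j$,

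$$
|K(\mathbf r,s)|\le C_{\Lambda,j}(1+s)^{-3/2}\Big(1+\frac{|\mathbf r-\mathbf v_gs|}{\sqrt{1+s}}\Big)^{-j}.\tag{7}
$$

On the torus one sums over periodic images.

Write the drift of Eq. (2) as $(\mathcal L-M)u+f$ with $f=Mu+N(u)$, and apply Duhamel's formula over the last $M^{-2}$ units of time. If $\mathbf r$ is weak, then $|f(\mathbf y)|\le CM^2(1+M|\mathbf y-\mathbf r|)^3$ throughout. By Eq. (7), the contribution of $f$ to $(\nabla S,B)$ is at most

$$
C_\Lambda M^2\int_0^\infty e^{-Ms}(1+s)^{-1/2}(1+Ms)^3ds\le C_\Lambda M^{3/2}=C_\Lambda\sigma^{3/5}.
$$

The initial term carries a factor $e^{-1/M}$ and is smaller still. In the rescaled coordinate $\mathbf x=\Lambda\mathbf r$, we obtain

$$
F\equiv\sigma^{-1/2}(\nabla_{\mathbf x}S,\;B/\Lambda)=F_0+O(C_\Lambda\sigma^{1/10})\tag{8}
$$

within one grid spacing of any weak point. The noise integral $F_0$ is a centred homogeneous Gaussian field. By Eq. (6), its spectral density in the variable $\mathbf x$ is supported in the unit disc and bounded independently of $\Lambda$.

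*Step 2: $S$ contains independent noise of order $\sqrt\sigma$.* Apply Duhamel's formula to Eq. (2) over the shorter time $T=\Lambda^{-2}$. At the same points,

$$
\sigma^{-1/2}S=S_0+G+O(C_\Lambda\sigma^{3/10}).\tag{9}
$$

Here $S_0$ is determined by the state at time $t-T$, and $G$ is a circular Gaussian field independent of that state.

For $q\le\Lambda$ and $T/2\le s\le T$ we have $|e^{s\lambda}|\ge c$, while the $O(e^{-cs})$ term is negligible. The spectral density of $G$ in the variable $\mathbf x$ is therefore at least $c\chi^2$. The Fourier transform of $\chi^2$ decays rapidly. By diagonal dominance there is a fixed $R\ge10$ such that the covariance matrix of $G$ is at least $c$ times the identity on any set of points with mutual distances at least $R$.

*Step 3: islands rarely touch a given segment.* Tile the rescaled torus by square cells with side between 1 and 2. Call an edge *hit* if it contains a weak island point. Take $H\ge1$. A hit edge is of type I if $\sup|F_0|>H$ on it, and of type II otherwise. Consider $j$ edges with mutual distances at least $R$.

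For type I, choose one cell adjacent to each edge. Let $Y$ be the squared Sobolev norm of $F_0$, with two derivatives, on the union of these cells. If all $j$ edges are of type I, Sobolev's inequality gives $Y\ge cjH^2$. The Gaussian quadratic form $Y$ has eigenvalues $\mu_i\le C_0$ with $\sum\mu_i\le Cj$, so

$$
\langle e^{Y/2C_0}\rangle=\prod_i(1-\mu_i/2C_0)^{-1}\le e^{Cj}.
$$

The probability that all are of type I is thus at most $(Ce^{-cH^2})^j$.

For type II, mark on each edge a net of at most $C/\Lambda$ points with spacing at most $\Lambda$. Equation (8) gives $|F|\le2H$ between the weak island point and the nearest net point. At the island point, $|S|\le|B|/\theta\le2H\Lambda\sqrt\sigma/\theta$. The gradient bound and Eq. (9) then give

$$
|S_0+G|\le5H\Lambda/\theta
$$

at the net point. Given $S_0$, the joint density of $G$ at $j$ such points is at most $C^j$. Summing over the choices of net points, the probability that all edges are of type II is at most

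$$
(C/\Lambda)^j(CH^2\Lambda^2)^j=(CH^2\Lambda)^j .
$$

Take $H^2$ to be a large multiple of $\ln(1/\Lambda)$. Both bounds are then at most $p^j$, with $p=C\Lambda\ln(1/\Lambda)$. In each of the $2^j$ assignments of types, one type occurs at least $j/2$ times. Hence

$$
\Pr(\text{all }j\text{ edges are hit})\le(2\sqrt p)^j.\tag{10}
$$

*Step 4: counting paths.* We finish with a Peierls argument [14]. A connected set of weak island points can leave a cell only through a hit edge. A diameter of at least $\ell$ therefore forces a self-avoiding chain of cells crossing $n\ge c\Lambda\ell-C$ hit edges.

At most $C3^n$ such chains start from the given square. Each contains $c_1n$ edges with mutual distances at least $R$, where $c_1$ depends only on $R$. For $\Lambda$ so small that $3(2\sqrt p)^{c_1}\le e^{-1}$, the total probability is at most $Ce^{-n}$. ∎

***The thermodynamic limit—*** Theorem 1 leaves open whether rare large fluctuations could free the HVs in a very large sample. Excluding this requires the gain to saturate. We do so for the standard envelope equation of a continuous threshold [2,15], on the same grid:

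$$
d\mathbf A=\big[(\mathcal L+\epsilon)\mathbf A-\mathcal N(\mathbf A)\big]dt+\sqrt\sigma\,d\mathbf W,\qquad
\mathcal L=D_x\partial_x^2+D_y\partial_y^2-(\gamma+i\Delta)\Pi_B.\tag{11}
$$

Here $\mathbf A=(A_+,A_-)$, the derivatives are second differences, $\Delta$ is real, and $\Pi_B$ projects on $(1,1)/\sqrt2$. The coefficients $D_{x,y}$ are complex with positive real parts. The term $\mathcal N$ is any on-site homogeneous cubic with $\mathrm{Re}\,\mathbf A^\dagger\mathcal N(\mathbf A)\ge c|\mathbf A|^4$.

No relation between reactive and dissipative coefficients is imposed. We take Eq. (11) as the model for this section and do not derive it from Eq. (1). For $\gamma>0$ and $|\epsilon|\le M$ it has the form (2) and satisfies (H), with $\mathbf e=(1,-1)/\sqrt2$.

**Theorem 2.** *Let $\gamma>0$, and put $\rho=\sigma^{-9/20}$ and $\omega=\sigma^{-1/12}$. Take $\Lambda$ sufficiently small and then $\sigma$ sufficiently small. Let $|\epsilon|\le\sigma^{9/10}$, $L\ge\sigma^{-1/2}$ and $t\ge2\sigma^{-9/10}$. For every initial state of Eq. (11),*

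$$
\Pr\big(\text{a given square of side }1/\Lambda\text{ meets an island of diameter}\ge\ell\big)\le Ce^{-c\Lambda\ell}+Ce^{-c\omega(1+\ell/\rho)}.\tag{12}
$$

*In particular, this holds in every steady state.*

The window $|\epsilon|\le\sigma^{9/10}$ is much wider than the BKT region. The longer decay length, $\rho/\omega=\sigma^{-11/30}$, is much shorter than the critical healing length.

To prove the theorem we show that non-weak points are too sparse to help an island grow. The subtraction of a linear noise field, and the use of nonlinear damping to forget the initial state, follow Ref. [16].

*Step 1: the linear noise field.* Tile the torus by blocks $b$ with side between $\rho$ and $2\rho$, and let $d$ denote distance divided by $\rho$. On $I=[t-2\rho^2,t]$, solve $dZ_b=\mathcal LZ_b\,dt+\sqrt\sigma\,\mathbb 1_b\,d\mathbf W$ from zero. The variables

$$
z_b=\rho\sup_{\mathbf y,\;s\in I}\,[1+d(\mathbf y,b)]^4\,|Z_b(\mathbf y,s)|
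$$

are independent.

The kernel of $e^{s\mathcal L}$ obeys Eq. (7) with $\mathbf v_g=0$ and prefactor $(1+s)^{-1}$. Both $Z_b$ and $\mathcal LZ_b$ thus have variance at most $C_j\sigma\ln\rho\,[1+d(\mathbf y,b)]^{-j}$ for every $j$. Integrating the equation over a unit time interval shows that the supremum of $|Z_b|$ on that interval has a Gaussian tail of the same scale. A union bound over sites and intervals, with $\sigma\rho^2=\sigma^{1/10}$, gives

$$
\Pr(z_b>z)\le C\rho^4e^{-cz^2/(\sigma^{1/10}\ln\rho)}\le e^{-\omega z^2},\qquad z\ge1.\tag{13}
$$

Call $\mathbf r$ *calm* if $z_b\le1+d(\mathbf r,b)$ for every $b$. The total field $Z=\sum_bZ_b$ then satisfies $|Z(\mathbf y,s)|\le C\rho^{-1}[1+d(\mathbf y,\mathbf r)]$ on $I$. The next two steps show that calm points are weak.

*Step 2: an energy bound.* Fix a calm $\mathbf r$, a site $\mathbf y_0$ and a time $t_0\in[t-\rho^2,t]$. Put $a=\rho/[1+d(\mathbf y_0,\mathbf r)]$, and suppose first that $a\ge1$. Then $|\epsilon|\le a^{-2}$ and $|Z|\le Ca^{-1}(1+|\mathbf y-\mathbf y_0|/a)$.

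The difference $v=\mathbf A-Z$ obeys

$$
\partial_tv=\mathcal Lv+\epsilon(v+Z)-\mathcal N(v+Z).
$$

Let $\zeta=e^{-|\mathbf y-\mathbf y_0|/a}$ and $V=\sum\zeta|v|^2$. Summation by parts and Young's inequality give

$$
\mathrm{Re}\sum\zeta v^\dagger\mathcal Lv\le-c\sum\zeta|\nabla v|^2+Ca^{-2}V,\qquad
\mathrm{Re}\,v^\dagger\mathcal N(v+Z)\ge c|v|^4-C|Z|^4 .
$$

Absorbing $a^{-2}|v|^2$ into the quartic term and using $\sum\zeta\le Ca^2$, we find

$$
\dot V+c\sum\zeta\big(|\nabla v|^2+|v|^4\big)\le Ca^{-2}.
$$

The Cauchy-Schwarz inequality turns this into $\dot V\le a^{-2}(C-cV^2)$. Whatever its value at $t_0-a^2$, $V$ is therefore bounded by a constant on $I_0=[t_0-a^2/2,t_0]$. Thus

$$
\sup_{I_0}V+\int_{I_0}\sum\zeta\big(|\nabla v|^2+|v|^4\big)\,dt\le C.\tag{14}
$$

*Step 3: a pointwise bound.* Let $\eta$ be a cutoff, smooth on the scales $a$ in space and $a^2$ in time. It equals 1 at $(\mathbf y_0,t_0)$, and vanishes at the start of $I_0$ and for $|\mathbf y-\mathbf y_0|\ge a$. The field $h=\eta v$, viewed on $\mathbb Z^2$, obeys

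$$
\partial_th=\mathcal Lh+f_1+f_2,\qquad|f_1|\le C|v|^2|h|,\qquad\int_{I_0}\|f_2\|_{\ell^2}^2\,dt\le Ca^{-2}.
$$

The last bound follows from Eq. (14), because $f_2$ is supported within $a+1$ of $\mathbf y_0$ and consists of terms of size $a^{-1}|\nabla v|$, $a^{-2}|v|$ and $a^{-3}$.

Let $|\nabla|$ be the square root of minus the lattice Laplacian. Write $\|h\|_\mu=\||\nabla|^\mu h\|_{\ell^2}$, put $\nu=9/10$, and set $U=\sum\zeta|v|^4$. We use the lattice Sobolev inequality $\|h\|_{\ell^k}\le C\|h\|_{1-2/k}$ for $2<k<\infty$. With Hölder's inequality it gives

$$
\big|\big(|\nabla|^{2\nu}h,f_1\big)\big|\le CU^{1/2}\|h\|_{\ell^{2/(1-\nu)}}\big\||\nabla|^{2\nu}h\big\|_{\ell^{2/\nu}}\le CU^{1/2}\|h\|_\nu\|h\|_{1+\nu}.
$$

For the term $f_2$, splitting wave vectors at $1/a$ gives $\|h\|_{2\nu}\le a^{1-\nu}\|h\|_{1+\nu}+a^{-\nu}\|h\|_\nu$. The operator $\mathcal L$ contributes at most $-c\|h\|_{1+\nu}^2$. By Young's inequality,

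$$
\frac d{dt}\|h\|_\nu^2\le C(U+a^{-2})\|h\|_\nu^2+Ca^{2-2\nu}\|f_2\|_{\ell^2}^2 .
$$

Since $\int_{I_0}U\,dt\le C$, Gronwall's lemma gives $\|h\|_\nu\le Ca^{-\nu}$. Hence $|v(\mathbf y_0,t_0)|\le\|h\|_{\ell^{20}}\le Ca^{-\nu}$.

If $a<1$, Step 2 with $\zeta=e^{-|\mathbf y-\mathbf y_0|}$ gives $\dot V\le Ca^{-4}-cV^2$, so $|v(\mathbf y_0,t_0)|\le C/a$. In both cases

$$
|\mathbf A(\mathbf y_0,t_0)|\le C\rho^{-\nu}[1+d(\mathbf y_0,\mathbf r)].
$$

This implies Eq. (5), because $\rho^{-\nu}=\sigma^{81/200}\ll M$ and $\rho\ge1/M$.

*Step 4: counting blocks.* Let $b^*$ be the union of $b$ and its eight neighbours. Call $b$ *noisy* if $z_{b'}>1+d(b^*,b')$ for some $b'$. Otherwise every point of $b^*$ is calm. By Eq. (13), a given block is noisy with probability at most $Ce^{-\omega}$.

Fix $n$ distinct blocks, and let $d_{b'}$ be the least value of $d(b^*,b')$ among them. The number of them that are noisy is at most

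$$
C\sum_{b'}\xi_{b'},\qquad \xi_{b'}=z_{b'}^2\,\mathbb 1\{z_{b'}>1+d_{b'}\}.
$$

Independence and Eq. (13) give

$$
\Big\langle e^{\omega\sum\xi_{b'}/2}\Big\rangle\le\prod_{b'}\Big(1+2e^{-\omega(1+d_{b'})^2/2}\Big)\le e^n .
$$

The probability that at least half are noisy is therefore at most $e^{-c\omega n}$.

Call $b$ *crossed* if it is not noisy and an island joins it to the boundary of $b^*$. This requires a chain of $c\Lambda\rho$ hit edges. If half of the $n$ blocks are crossed, some $cn$ of them have well-separated neighbourhoods. Applying Eq. (10) to their chains jointly bounds this probability by $2^n(C\rho^2e^{-c\Lambda\rho})^{cn}\le e^{-c\omega n}$.

An island of diameter at least $\ell\ge C\rho$ visits a self-avoiding chain of $n\ge c\ell/\rho$ blocks, each noisy or crossed. There are at most $C8^n$ such chains, which gives Eq. (12) in this range. For $\ell<C\rho$, either one of a bounded number of nearby blocks is noisy, or Theorem 1 applies. ∎

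The relative phase $\vartheta=\arg\Psi_+-\arg\Psi_-$ consequently has true long-range order. Outside the islands it lies within $2\arcsin\theta$ of $\pi$. By Eq. (10) with $j=1$, a given point lies in an island with probability at most $2\sqrt p+Ce^{-\omega}$. For any $\delta>0$, choosing $\theta$, $\Lambda$ and $\sigma$ small in that order gives

$$
\big\langle\cos[\vartheta(\mathbf r)-\vartheta(\mathbf r')]\big\rangle\ge1-\delta\quad\text{for all }\mathbf r,\mathbf r' ,\tag{15}
$$

throughout the window. A plasma of free HVs would instead make this correlation decay.

The condition $\gamma>0$ cannot be dropped. Take $\gamma=\Delta=0$, $\theta=1$, and a nonlinearity and initial state symmetric under $A_-\to-A_-$. This symmetry exchanges $S$ and $B$. Any square is crossed either horizontally by $\{|B|\ge|S|\}$ or vertically by $\{|S|\ge|B|\}$. An island therefore crosses it with probability at least $1/2$, whatever its size, and Eq. (12) fails.

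***Counting full and spin vortices—*** Ref. [10] counts an FV or SV when vortices of the two components share a grid cell. Both counts agree there with random placement. We now evaluate this diagnostic exactly in a solvable case.

Let $S$ and $B$ be independent, smooth, homogeneous and isotropic circular Gaussian fields, with $\Psi_\pm=(B\pm S)/\sqrt2$. This describes the linearised continuum form of Eq. (11) below threshold, with $D_x=D_y$. Define

$$
P=\frac{\langle|S|^2-|B|^2\rangle}{\langle|S|^2+|B|^2\rangle},\qquad
Q=\frac{\langle|\nabla S|^2-|\nabla B|^2\rangle}{\langle|\nabla S|^2+|\nabla B|^2\rangle}.
$$

For small cells, the coincidence rates relative to random placement are

$$
g_{\rm FV}=\frac{(1-Q^2)^{3/2}+4Q^2}{1-P^2},\qquad g_{\rm SV}=\frac{(1-Q^2)^{3/2}}{1-P^2}.\tag{16}
$$

To derive this we use the Kac-Rice method, as applied to optical singularities in Ref. [17]. The joint density of $(\Psi_+,\Psi_-)$ at zero is $1/(1-P^2)$ times its uncorrelated value. The Jacobians $J_\pm\propto|\partial\Psi_\pm|^2-|\bar\partial\Psi_\pm|^2$ are independent of the field values. With the normalisation $\langle|J_\pm|\rangle=1$,

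$$
g_{\rm FV,SV}=\frac{\langle|J_+J_-|\pm J_+J_-\rangle}{1-P^2}.
$$

By isotropy $J_\pm=x_\pm-y_\pm$, where $(x_+,x_-)$ and $(y_+,y_-)$ are independent pairs of unit exponential variables. Each pair has the Laguerre density $e^{-x_+-x_-}\sum_kQ^{2k}L_k(x_+)L_k(x_-)$. This gives $\langle J_+J_-\rangle=2Q^2$ and $\langle|J_+J_-|\rangle=\sum_{k,l}Q^{2(k+l)}c_{kl}^2$, where $c_{kl}$ are the Laguerre coefficients of $|x-y|$. Their generating function is

$$
\sum_{k,l}c_{kl}s^kt^l=\big\langle|(1-s)x-(1-t)y|\big\rangle=1-\frac{s+t}2+\sum_{n\ge2}\frac{(s-t)^2(s+t)^{n-2}}{2^n}.
$$

Parseval's identity, applied in each degree, yields

$$
\langle|J_+J_-|\rangle=1+\frac{Q^2}2+Q^4\int_0^\pi\frac{d\varphi}\pi\,\frac{\sin^4\varphi}{1-Q^2\cos^2\varphi}=2Q^2+(1-Q^2)^{3/2},
$$

which proves Eq. (16).

Both rates depart from random placement only at second order in the polarisation. Moreover, their ratio depends only on $Q$, which is dominated by the noncritical modes at the edge of the filter.

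For example, take spectra $1/(|\epsilon|+Dq^2)$ and $1/(|\epsilon|+\gamma+Dq^2)$ on $q<\Lambda$, with $D=\mathrm{Re}\,D_x$, and put $w=D\Lambda^2/\gamma$. As $\epsilon\to0^-$,

$$
P\to1,\qquad Q\to\frac{\ln(1+w)}{2w-\ln(1+w)}.
$$

The relative phase becomes perfectly locked, yet for $w=10$ the ratio $g_{\rm FV}/g_{\rm SV}$ tends to only 1.08. Nearly equal FV and SV counts therefore do not imply free HVs. The island statistics and Eq. (15) test confinement directly, and both can be obtained from polarisation-resolved fields.

***Phase ordering after a quench—*** Theorem 2 allows any initial state, so it covers a sudden quench of Eq. (11) from a dense gas of independent HVs to any $|\epsilon|\le\sigma^{9/10}$. After a time $2\sigma^{-9/10}$, independent of the system size, the HVs are confined as in Eq. (12).

This time is shorter than the amplitude relaxation time in the BKT region, which is of order $1/[\sigma\ln(1/\sigma)]$. Later coarsening, on scales larger than the islands, involves FVs only. For these shallow quenches the theorem thus establishes the fast binding that Ref. [10] observed in a deeper quench.

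***Conclusions—*** We have proved that a difference in damping between the two linear polarisations confines HVs at weak noise, over a range of pump strengths much wider than the critical region. For the envelope equation this holds in arbitrarily large systems with no assumption on the state. For the full OPO equations, including TE-TM splitting, it holds under (H) wherever the scattered field is weak. Any vortex unbinding in this regime is therefore the unbinding of FVs.

We have not proved that a sharp BKT transition exists. Nonequilibrium screening may turn it into a crossover at very large scales [18], and our bounds then apply to the defects released in that crossover. We have also not evaluated $\sigma_0$, so the theorems do not certify the particular value $\sigma\simeq0.03$ of Ref. [10]. Measuring the island sizes in those simulations with progressively narrower filters would show whether they already lie in the confined regime.
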